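\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newcommand\E{{\mathbb E}}
\newcommand\PP{{\mathbb P}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\T{{\mathbb T}}
\newcommand\LL{{\mathbb L}}
\newcommand\cF{{\mathcal F}}
\newcommand\cN{{\mathcal N}}
\newcommand\li{{\rm li}}
\newcommand\crit{{\rm cr}}
\newcommand\re{{\rm re}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{rqe}[thm]{Remark}

\begin{document}
\begin{center}
{\bf\Large Empirical central limit theorems without regularity\\[4pt]
for almost every affine map of the torus}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip10pt
\noindent{\it Key words}: Empirical process, Kiefer process, Ergodic endomorphisms of the torus,
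Measurable observables, Invariance principles.\vskip5pt
\noindent{\it Mathematics Subject Classification} (2020): 60F17, 37A50, 42A55.

\begin{center}{\bf Abstract}\end{center}
Fix an ergodic endomorphism $T$ of $\T^d$ and a Borel function $f:\T^d\to\R^\ell$, about which
nothing else is assumed. We show that, for almost every $y$, the sequential empirical process of
$(f(T^jx+y))_{j\ge1}$ converges to a Kiefer process and obeys the law of the iterated logarithm.
Equivalently, these theorems hold for $f$ under almost every affine map with linear part $T$. They
extend to all bounded classes of Borel functions with polynomial bracketing numbers. For partial
sums, the weak invariance principle holds for almost every $y$ if and only if $f$ is square
integrable, and Strassen's invariance principle then holds too. The main tool is a concentration
inequality for the quadratic variation of a martingale representing the ergodic sums. It involves
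only the $\LL^2$ and $\LL^4$ norms of the observable.

\section{Introduction}

Let $d\ge1$, and write $\lambda$ or $dx$ for the Haar probability on $\T^d=\R^d/\Z^d$. An integer
$d\times d$ matrix $A$ with $\det A\neq0$ induces an endomorphism $T$ of $\T^d$ preserving
$\lambda$. Throughout, $T$ is ergodic, that is, no eigenvalue of $A$ is a root of unity. This
covers all ergodic automorphisms, hyperbolic or not, and the doubling map of the circle.

For regular $f$, the central limit theorem for $\sum_jf\circ T^j$ goes back to Kac \cite{Kac} and
Leonov \cite{Leo}. Le Borgne \cite{LB} proved invariance principles for automorphisms under
conditions on the Fourier coefficients of $f$. The empirical process was studied for H\"older
observables in \cite{DJ,DD}. Dedecker, Merlev\`ede and P\`ene \cite{DMP} obtained its convergence
to a Kiefer process under two hypotheses: the modulus of continuity of $f$ is
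$O(|\log\delta|^{-a})$ with $a$ large enough, and the marginal distribution functions of $f$ are
H\"older continuous.

For independent samples, no hypothesis at all is needed. For a given automorphism some hypothesis is
unavoidable. Indeed, Durieu and Voln\'y \cite{DV} showed that, if $f$ is the indicator of a Baire
generic set, every probability law is a limit point of the laws of
$n^{-1/2}\sum_{j\le n}(f\circ T^j-\lambda(f))$.

We prove here that this obstruction disappears after a typical translation of the observable. For a
function $g$ on $\T^d$ and a finite interval $I$ of nonnegative integers, set
\begin{equation}\label{sums}
g^{(j)}(x,y)=g(T^jx+y),\qquad S_I(g)=\sum_{j\in I}\big(g^{(j)}-\lambda(g)\big),\qquad
S_n(g)=S_{\{1,\dots,n\}}(g)\,.
\end{equation}
In all our limit theorems, \emph{$y$ is fixed and only $x$ is random}, with law $\lambda$. Thus
$S_n(g)$ is the centered ergodic sum, under $T$, of the translate $g(\cdot+y)$.

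One may also keep the observable and move the map. If $b=y-Ty$, the affine map $T_b(z)=Tz+b$
satisfies $T_b^j(x+y)=T^jx+y$, and $y\mapsto y-Ty$ is a finite covering of the torus. Hence each
statement below about almost every $y$ is also a statement about the sequence $(g\circ T_b^j)_j$
on $(\T^d,\lambda)$, for almost every $b$.

Section \ref{results} contains the limit theorems. Both hypotheses of \cite{DMP} are removed for
almost every $y$. The Kantorovich distance and the partial sums are treated under the same moment
conditions as for independent variables.

In Section \ref{prob} we write $S_n(g)$ exactly as a stochastic integral along the unstable
directions, and we control its variance. The key estimate is Theorem \ref{key} of Section
\ref{ineq}: the quadratic variation of this integral is close to the variance, uniformly over a
ball of $\LL^4$. It replaces the decorrelation inequalities of the earlier works, which are not
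available for measurable functions. The limit theorems are deduced in Section \ref{proofs}. Section
\ref{add} gives further consequences for partial sums, including a rate of convergence which is
uniform over all Borel functions bounded by one.

\section{Empirical central limit theorems}\label{results}

Whenever the limit exists, we put
\[
\Lambda_y(f,g)=\lim_{n\to\infty}\frac1n\int S_n(f)S_n(g)\,dx,\qquad \sigma^2(f,y)=\Lambda_y(f,f)\,.
\]
We shall also use
\[
v_n(g,y)=\int S_n(g)^2\,dx,\qquad \sigma_*(g,y)=\sup_{n\ge1}\sqrt{v_n(g,y)/n}\,.
\]
Note that $\sigma_*(\cdot,y)$ is a seminorm, possibly infinite, which vanishes on constants.
Convergence in distribution in a space $\ell^\infty$ of bounded functions is understood as in
\cite{VW}.

\subsection{Convergence to the Kiefer process}

For $s\in\R^\ell$, the inequality $f\le s$ is meant coordinatewise.

\begin{thm}\label{Kiefer}
Let $f:\T^d\to\R^\ell$ be any Borel function. For almost every $y$, the limit
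$\Lambda_y({\bf 1}_{f\le s},{\bf 1}_{f\le s'})$ exists for all $s,s'\in\R^\ell$, and the following
holds.
\begin{enumerate}
\item[(a)] The process $\{n^{-1/2}S_{\lfloor nt\rfloor}({\bf 1}_{f\le s}),\ t\in[0,1],\
s\in\R^\ell\}$ converges in distribution in $\ell^\infty([0,1]\times\R^\ell)$ to a tight centered
Gaussian process $K_y$ with covariance $\min(t,t')\Lambda_y({\bf 1}_{f\le s},{\bf 1}_{f\le s'})$.
\item[(b)] For almost every $x$,
\[
\limsup_{n\to\infty}\frac{\sup_s|S_n({\bf 1}_{f\le s})|}{\sqrt{2n\log\log n}}
=\sup_s\sigma({\bf 1}_{f\le s},y)\,.
\]
\end{enumerate}
\end{thm}

The proof is given in Section \ref{proofs}. As an application, take $\ell=1$. Let $\mu$ be the law
of $f$, $F$ its distribution function, $\mu_n$ the empirical measure of $f^{(1)},\dots,f^{(n)}$, and
$W_1$ the Kantorovich distance.

\begin{coro}
If $\int_\R\sqrt{F(s)(1-F(s))}\,ds<\infty$, then for almost every $y$ the variable
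$\sqrt n\,W_1(\mu_n,\mu)$ converges in distribution to $\int_\R|K_y(1,s)|\,ds$.
\end{coro}

For independent samples this integral condition is necessary and sufficient \cite{BGM}.

\begin{proof}
We have $nW_1(\mu_n,\mu)=\int|S_n({\bf 1}_{f\le s})|\,ds$. Theorem \ref{Kiefer} gives the convergence
of the normalized integral over $[-M,M]$. The remaining part, and the corresponding part of the
limit, have mean at most $\int_{|s|>M}\sigma_*({\bf 1}_{f\le s},y)\,ds$. By Proposition \ref{var}
below, $\int\sigma_*({\bf 1}_{f\le s},y)\,dy\le C\sqrt{F(s)(1-F(s))}$. So for almost every $y$ this
bound tends to $0$ as $M\to\infty$.
\end{proof}

\subsection{Classes of functions}

The bracketing number $N(\delta,\cF)$ of a class $\cF$ is the least number of pairs of Borel functions
$(g,h)$ with $\lambda(h-g)\le\delta$ such that each $f\in\cF$ satisfies $g\le f\le h$ for one of the
pairs.

\begin{thm}\label{classes}
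Let $\cF$ be a class of Borel functions from $\T^d$ to $[-1,1]$ such that
$N(\delta,\cF)=O(\delta^{-\gamma})$ for some $\gamma>0$. For almost every $y$, the limit
$\Lambda_y(f,f')$ exists for all $f,f'\in\cF$, and the following holds.
\begin{enumerate}
\item[(a)] The process $\{n^{-1/2}S_{\lfloor nt\rfloor}(f),\ t\in[0,1],\ f\in\cF\}$ converges in
distribution in $\ell^\infty([0,1]\times\cF)$ to a tight centered Gaussian process with covariance
$\min(t,t')\Lambda_y(f,f')$.
\item[(b)] For almost every $x$,
$\limsup_n(2n\log\log n)^{-1/2}\sup_{f\in\cF}|S_n(f)|=\sup_{f\in\cF}\sigma(f,y)$.
\end{enumerate}
\end{thm}

For finite classes, square integrability is enough. Let $B$ be the transpose of $A$ and
$e_k(x)=e^{2\pi ik\cdot x}$, so that $e_k\circ T=e_{Bk}$. The set $\Z^d\setminus\{0\}$ is partitioned
into the \emph{orbits} $O=\{B^ik:i\in\Z\}\cap\Z^d$. For $f\in\LL^2$ let $f_O=\sum_{k\in O}\hat f(k)e_k$.

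\begin{thm}\label{L2}
Let $f,f_1,\dots,f_\ell$ be real functions in $\LL^2(\T^d)$. For almost every $y$ the following holds.
\begin{enumerate}
\item[(a)] $\sigma^2(f,y)$ exists and equals $\sum_O|f_O(y)|^2$. It is finite, and it is positive
unless $f$ is almost everywhere constant.
\item[(b)] The process $\{n^{-1/2}(S_{\lfloor nt\rfloor}(f_i))_{i\le\ell},\ t\in[0,1]\}$ converges in
distribution, for the uniform metric, to a Wiener process with covariance matrix
$(\Lambda_y(f_i,f_j))_{i,j}$.
\item[(c)] On an extension of $(\T^d,\lambda)$ there is a standard Brownian motion $W$ such that,
almost surely, $S_n(f)=W(n\sigma^2(f,y))+o(\sqrt{n\log\log n})$.
\end{enumerate}
\end{thm}

\begin{rqe}
By (a) and polarization, $\int\Lambda_y(f,g)\,dy=\lambda(fg)-\lambda(f)\lambda(g)$. So the average
of the covariance of $K_y$ is the covariance of the classical Kiefer process. Square integrability is
necessary in (b), as shown in Section \ref{add}.
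\end{rqe}

The exceptional set of $y$ depends on the observable, and by \cite{DV} it cannot be dispensed with.
In particular Theorem \ref{Kiefer} does not contain the theorem of \cite{DMP}, which applies to
every translate of a regular function.

Empirical processes indexed by functions were studied for toral automorphisms by Dehling, Durieu and
Tusche \cite{DDT}. Their brackets consist of H\"older functions with controlled norms, because these
norms enter their moment bounds. Our brackets are arbitrary. The recent work \cite{BS} on irregular
observables of hyperbolic systems deals with indicators of piecewise smooth domains. The variance
$\sigma^2(f,y)$ of the translates appears, for regular $f$, in the work of Conze and Le Borgne
\cite{CL} on the Erd\H os--Fortet example.

The results closest in spirit are those of Peligrad and Wu \cite{PW} and of Cohen and Conze
\cite{CC}. They give, with no regularity, the central limit theorem for the rotated sums
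$\sum_je^{ij\theta}f\circ T^j$ for almost every $\theta$. They do not apply to ordinary ergodic
sums or to empirical distribution functions.

\section{Probabilistic results}\label{prob}

In Sections \ref{prob} and \ref{ineq}, constants $C$ depend only on $A$ and on their subscripts, and
$\|\cdot\|_p$ is the $\LL^p$ norm on $\T^d$ or on $\T^d\times\T^d$. For $j\ne l$ the matrix $A^j-A^l$
is invertible, so $(x,y)\mapsto(T^jx+y,T^lx+y)$ is a surjective homomorphism. Therefore, under
$dx\,dy$,
\begin{equation}\label{pairwise}
\text{the points $T^jx+y$, $j\ge0$, are uniform and pairwise independent.}
\end{equation}

\subsection{Scales and moment inequalities}

Let $E\subset\R^d$ be the $B$-invariant subspace associated with the eigenvalues of modulus $>1$,
and let $k\mapsto k^u$ be the spectral projection onto $E$. It is injective on $\Z^d$. Indeed, its
kernel in $\Z^d$ is a $B$-invariant lattice on which all eigenvalues are nonzero and of modulus at
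most $1$. By Kronecker's theorem they would be roots of unity.

Fix $\kappa>1$ smaller than the moduli of the eigenvalues of $B$ on $E$. With $\|\cdot\|$ the
Euclidean norm, put
\[
|k|_B=\sup_{m\in\Z}\kappa^m\min(1,\|B^{-m}k^u\|)\qquad(k\in\R^d)\,.
\]
This function is even and subadditive, $|Bk|_B=\kappa|k|_B$, and
$\min(1,\|k^u\|)\le|k|_B\le\max(1,C\|k^u\|)$. In particular $|k-k'|_B$ is a distance on $\Z^d$. The
\emph{scale} of $k\in\Z^d\setminus\{0\}$ is the integer $\nu(k)=\lfloor\log_\kappa|k|_B\rfloor$. We
have $\nu(Bk)=\nu(k)+1$ and $C^{-1}\le\|B^{-\nu(k)}k^u\|\le C$. Hence
\begin{equation}\label{scale}
\|B^{-m}k^u\|\le C\kappa^{\nu(k)-m}\ \text{ if }m\ge\nu(k),\qquad
\|B^{-m}k^u\|\ge C^{-1}\kappa^{\nu(k)-m}\ \text{ if }m\le\nu(k)\,.
\end{equation}
A function \emph{has scale $m$ up to $\rho$} if its spectrum lies in $\{k\ne0:|\nu(k)-m|\le\rho\}$.

Let $\chi$ be a smooth, real, even, compactly supported function on $E$, equal to $1$ near $0$. Let
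$\Phi_m$ be the Fourier multiplier with symbol $\chi(B^{-m}k^u)$, and $\Delta_m=\Phi_m-\Phi_{m-1}$.
By (\ref{scale}) there is an integer $\rho$, fixed from now on, such that $\Delta_mg$ has scale $m$
up to $\rho$. Moreover $\sum_m\Delta_mg=g-\lambda(g)$. We shall use the following standard bounds:
for $1<p<\infty$ and every finitely supported sequence with $|\epsilon_m|\le1$,
\begin{equation}\label{CZ}
\Big\|\sup_m|\Phi_mg|\Big\|_p\le C_p\|g\|_p,\qquad
\Big\|\sum_m\epsilon_m\Delta_mg\Big\|_p\le C_p\|g\|_p\,.
\end{equation}
On the unstable space of $A$, these are the maximal theorem and the Calder\'on--Zygmund theorem for
an expanding dilation matrix \cite{CW,Bow}. That space acts on $\T^d$ by translations, and
(\ref{CZ}) follows by Calder\'on's transference principle \cite{Cal}.

\begin{lem}\label{LP}
Let $2\le p<\infty$.
\begin{enumerate}
\item[(a)] If $(d_m)$ is a finite family of trigonometric polynomials and $d_m$ has scale $m$ up to
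$\rho'$, then
\[
\Big\|\sup_m\Big|\sum_{i\le m}d_i\Big|\Big\|_p
\le C_{p,\rho'}\Big\|\Big(\sum_m|d_m|^2\Big)^{1/2}\Big\|_p
\le C_{p,\rho'}\Big(\sum_m\|d_m\|_p^2\Big)^{1/2}.
\]
\item[(b)] If $g$ is real and bounded and $|I|=n$, then
$\|S_I(g)\|_p\le C_p(\sqrt n\,\|g\|_2+n^{1/4}\|g\|_\infty)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We may assume that $d_m=0$ outside one residue class modulo $2q$, where $q=q(\rho')$ is large.
Let $D=\sum d_m$. For $m$ in this class, $\sum_{i\le m}d_i=\Phi_{m+q}D$ and
$d_m=\sum_{m-q<i\le m+q}\Delta_iD$. So every change of signs of the $d_m$ is performed by an operator
$\sum\epsilon_i\Delta_i$. By (\ref{CZ}), the left side is at most $C_p\|\sum\pm d_m\|_p$ for every
choice of signs. The two bounds now follow from the inequalities of Khintchine and Minkowski.

(b) We use the argument for lacunary sectors from \cite{NSW}. Let $F(x,y)$ be a trigonometric
polynomial which is centered in each variable. Apply (\ref{CZ}) in each variable. Khintchine's
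inequality and duality show that $\|F\|_p$ is equivalent to the $\LL^p$ norm of
$(\sum_{t,m}|\Delta_t^x\Delta_m^yF|^2)^{1/2}$.

If $g$ is centered, $\Delta^x_t\Delta^y_mg^{(j)}=0$ unless $|j-(t-m)|\le2\rho$. So, when $j$ runs
over a residue class modulo $4\rho+1$, the square function of $\sum\pm g^{(j)}$ does not depend on the
signs. Khintchine's inequality gives
\[
\|S_I(g)\|_p^2\le C_p\Big\|\sum_{j\in I}(g^{(j)})^2\Big\|_{p/2},
\]
first for centered trigonometric polynomials and then, by density, for all centered $g\in\LL^p$.
In particular $\|S_I(g^2)\|_p\le C_p\sqrt n\|g\|_\infty^2$. It remains to write
$\sum_{j\in I}(g^{(j)})^2=n\|g\|_2^2+S_I(g^2)$.
\end{proof}

\subsection{A martingale representation}

The following construction adapts to the dilation $B$ the representation of functions by Brownian
integrals used by Gundy and Varopoulos \cite{GV}.

Let $(\beta_\tau)_{\tau\in\R}$ be a standard Brownian motion in $\R^d$, independent of $(x,y)$. The
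symbols $\PP,\E$ refer to $(x,y,\beta)$, and $\PP_y,\E_y$ refer to $(x,\beta)$ with $y$ fixed. Let
$R_m$ be the transpose of the linear map $k\mapsto B^{-m}k^u$, and set
\[
Z_\tau=\int_\tau^\infty R_{\lfloor s\rfloor}\,d\beta_s,\qquad
Q_\tau(k)=\int_\tau^\infty\|B^{-\lfloor s\rfloor}k^u\|^2ds,\qquad
\psi_\tau(k)=2\pi i\,e^{-2\pi^2Q_\tau(k)}B^{-\lfloor\tau\rfloor}k^u .
\]
Let $\nabla_\tau$ be the vector valued Fourier multiplier with symbol $\psi_\tau$. It maps real
functions to $\R^d$-valued functions, it commutes with translations, and
$\nabla_\tau(g\circ T)=(\nabla_{\tau-1}g)\circ T$.

For $m\in\Z$ and $0\le s<1$ we have $\psi_{m+s}(k)=\Psi_s(B^{-m}k^u)$, where $(\Psi_s)$ is a bounded
family of Schwartz functions on $E$ vanishing at $0$. A multiplier of this form is the convolution
with a measure of bounded total variation, and so is $\Delta_m$. With (\ref{scale}), this gives
\begin{equation}\label{psi}
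\|\psi_\tau(k)\|\le C\kappa^{-|\tau-\nu(k)|},\qquad
\|\Delta_m\nabla_\tau g\|_\infty\le C\|g\|_\infty\,.
\end{equation}

\begin{prop}\label{mart}
Every real centered $F\in\LL^2(\T^d)$ is the It\^o integral
$F(x)=\int_\R\nabla_\tau F(x-Z_\tau)\cdot d\beta_\tau$. Its quadratic variation
\[
\langle F\rangle=\int_\R\|\nabla_\tau F(x-Z_\tau)\|^2\,d\tau
\]
satisfies $\int\langle F\rangle\,dx=\|F\|_2^2$ for almost every path $\beta$. Moreover, for $u,v>0$,
\begin{equation}\label{BDG}
C^{-1}\|F\|_4^4\le\E\langle F\rangle^2\le C\|F\|_4^4,\qquad
\PP(|F|>u\sqrt v,\ \langle F\rangle\le v)\le2e^{-u^2/2}.
\end{equation}
\end{prop}

\begin{proof}
The point $X_\tau=x-Z_\tau$ of $\T^d$ is uniform and independent of $\beta$. Consider the
$\sigma$-algebra generated by $X_\tau$ and the increments of $\beta$ before time $\tau$. These
$\sigma$-algebras form a filtration in which $\beta$ is a Brownian motion, and
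$dX_\tau=R_{\lfloor\tau\rfloor}d\beta_\tau$. By It\^o's formula,
\[
d\big(e^{-2\pi^2Q_\tau(k)}e_k(X_\tau)\big)=e_k(X_\tau)\,\psi_\tau(k)\cdot d\beta_\tau\,.
\]
For $k\ne0$, $Q_\tau(k)$ decreases from $+\infty$ to $0$. This proves the representation of $e_k$,
and also that $\int\|\psi_\tau(k)\|^2d\tau=1$. Linearity, Parseval's identity and the It\^o isometry
give the first two assertions. The bounds (\ref{BDG}) are the Burkholder--Davis--Gundy inequality
and the exponential inequality for continuous martingales \cite[Chapter IV]{RY}.
\end{proof}

For a function of $(x,y)$, the operations $\nabla_\tau$ and $\langle\cdot\rangle$ always act on the
variable $x$.

\subsection{A maximal inequality for the variances}

We need M\'oricz's inequality \cite[Theorem 1]{Mo}. Let $p>2$ and $\alpha_i\ge0$. If
$\|\sum_{i\in J}\xi_i\|_p^2\le\sum_{i\in J}\alpha_i$ for every finite interval $J$, then
\begin{equation}\label{Moricz}
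\Big\|\sup_N\Big|\sum_{1\le i\le N}\xi_i\Big|\Big\|_p^2\le C_p\sum_i\alpha_i\,.
\end{equation}
Its proof, by bisection, uses only the triangle inequality. So the absolute value may be replaced by
a seminorm such as $\sigma_*(\cdot,y)$.

\begin{prop}\label{var}
For every real $g\in\LL^2$ and every $p<\infty$, $\|\sigma_*(g,\cdot)\|_p\le C_p\|g\|_2$. Moreover,
assertion (a) of Theorem \ref{L2} holds.
\end{prop}

\begin{proof}
We may take $p>2$ and, by Fatou's lemma, $g$ a centered trigonometric polynomial. Put
\[
\Gamma_l(y)=\int g^{(0)}g^{(l)}dx=\sum_k\hat g(B^lk)\overline{\hat g(k)}\,e_{B^lk-k}(y)\,.
\]
Then $v_n/n=\|g\|_2^2+\frac2n\sum_{N<n}\sum_{l=1}^N\Gamma_l$. It is thus enough to bound the $\LL^p$
norm of $\sup_N|\sum_{l=1}^N\Gamma_l|$ by $C_p\|g\|_2^2$.

Fix an orbit $O$. Let $k_m$ be its element of scale $m$ and $c_m=\hat g(k_m)$, with $c_m=0$ if there
is no such element. The contribution of $O$ to $\sum_{l\in J}\Gamma_l$ is $\sum_md_m$, where
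\[
d_m=c_me_{k_m}\sum_{l\in J}\overline{c_{m-l}}\,e_{-k_{m-l}}\,.
\]
For $l\ge1$ we have $(1-\kappa^{-1})|k_m|_B\le|k_m-k_{m-l}|_B\le2|k_m|_B$. Hence $d_m$ has scale $m$
up to a constant. Lemma \ref{LP}(a), applied to the sum over $m$ and then to the sum over $l$, gives
\[
\Big\|\sum_md_m\Big\|_p^2\le C_p\sum_{l\in J}\sum_m|c_m|^2|c_{m-l}|^2 .
\]
By (\ref{Moricz}), the maximal partial sum coming from $O$ has $\LL^p$ norm at most
$C_p\|g_O\|_2^2$. Summing over $O$ proves the inequality.

Let $\tilde\sigma(g,y)=(\sum_O|g_O(y)|^2)^{1/2}$. This is a seminorm in $g$, and
$\|\tilde\sigma(g,\cdot)\|_2\le\|g\|_2$. For a trigonometric polynomial $g$, the formula for $v_n$
shows that $v_n(g,y)/n\to\tilde\sigma^2(g,y)$. For $f\in\LL^2$ it follows that
\[
\limsup_n\big|\sqrt{v_n(f,y)/n}-\tilde\sigma(f,y)\big|\le\sigma_*(f-g,y)+\tilde\sigma(f-g,y)\,.
\]
The right side can be made arbitrarily small in $\LL^2(dy)$. So $\sigma=\tilde\sigma$ almost
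everywhere.

Positivity is a version of Zygmund's uniqueness theorem for lacunary series \cite[Chapter V]{Zyg}.
A nonzero vector has at most $C$ representations as $k_m-k_{m'}$, because it determines
$\max(m,m')$ up to a constant. So, for a set $V$ of positive measure, the matrix
$(\int_Ve_{k_m-k_{m'}})$ differs from $\lambda(V)\,{\rm Id}$ by a matrix of squared Hilbert--Schmidt
norm at most $C\lambda(V)$. Hence the $\LL^2$ functions with spectrum in $O$ which vanish on $V$ form
a space of dimension at most $C/\lambda(V)$.

Suppose that $f_O$ vanishes on a set of measure $\delta>0$, and take $N>2C/\delta$. Choose a small
$z$ such that the numbers $e_k(z)$, $k\in\Z^d$, are distinct. The functions $f_O(\cdot+jz)$,
$0\le j\le N$, vanish on a common set of measure at least $\delta/2$, so they are linearly
dependent. Thus there is a nonzero polynomial $P$ with $\hat f(k)P(e_k(z))=0$ for all $k\in O$. Then
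$f_O$ is a trigonometric polynomial vanishing on a set of positive measure, and $f_O=0$.
\end{proof}

\section{Inequalities for ergodic torus endomorphisms}\label{ineq}

In this section $I$ is an interval of $n\ge1$ nonnegative integers, $L=\log(2n)$ and
$\varepsilon=(2n)^{-6}$.

\begin{thm}\label{key}
For every real $g\in\LL^4(\T^d)$,
\[
\E\big(\langle S_I(g)\rangle-v_n(g,y)\big)^2\le Cn\big(\|g\|_4^4+L^3\|g\|_2^4\big)\,.
\]
\end{thm}

The left side is a quartic form in the Fourier coefficients of $g$, which may be spread over
arbitrarily many scales. The next lemma will show that, near any given frequency, only $O(L)$ scales
matter. We then prove two bilinear estimates, and finally the theorem.

Fix an integer $b$ with $\kappa^b>2\kappa^{\rho+1}$. Let $\mu$ be a probability on $\Z^d$, and for
$p\in\Z$ let $\mu_p(z)=\mu\{z':|z'-z|_B\le\kappa^p\}$. We say that $p$ is
\begin{itemize}
\item \emph{light at $z$} if $\mu_{p+b}(z)\le\varepsilon$;
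\item \emph{critical at $z$} if $\mu_{p+2b}(z)>\varepsilon$ and $\mu_{p+2b}(z)\ge2\mu_{p-b}(z)$.
\end{itemize}
A pair of points is \emph{light} if one of them lies in a closed ball of mass at most $\varepsilon$
centered at the other.

\begin{lem}\label{critical}
\begin{enumerate}
\item[(a)] At each point of $\Z^d$, at most $CL$ integers are critical.
\item[(b)] If $|\nu(z-z')-p|\le\rho$ and $p$ is not light at $z$, then $p$ is critical at $z$ or at
$z'$.
\item[(c)] Suppose that $p$ is light at $z$ and $\tilde p$ is light at $\tilde z$. If
$\nu(z-z')\le p+\rho$ and $\nu(\tilde z-z')\le\tilde p+\rho$ for some $z'$, then $(z,\tilde z)$ is a
light pair.
\item[(d)] The set of light pairs has $\mu\otimes\mu$ measure at most $2\varepsilon$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) If $p<p'$ are critical at $z$ and congruent modulo $3b$, then
$\mu_{p'+2b}(z)\ge2\mu_{p+2b}(z)$. These masses lie in $(\varepsilon,1]$.

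(b) The balls of radius $\kappa^{p-b}$ about $z$ and $z'$ are disjoint. Both lie in the ball $U$ of
radius $\kappa^{p+b}$ about $z$, so one of them has mass at most $\mu(U)/2$. Now $\mu(U)>\varepsilon$,
and $U$ lies in both balls of radius $\kappa^{p+2b}$ about $z$ and $z'$.

(c) We have $|z-\tilde z|_B\le\kappa^{\max(p,\tilde p)+b}$.

(d) The union of the balls of mass at most $\varepsilon$ with a given center has mass at most
$\varepsilon$.
\end{proof}

For a function $F(x,y)$, put $F^\circ=F-\int F\,dx$. By (\ref{pairwise}), for $a\ge1$,
\begin{equation}\label{single}
\|(G^{(j)}H^{(j+a)})^\circ\|_2\le\|G\|_2\|H\|_2\,.
\end{equation}
Our first estimate is a mean ergodic theorem for these products, with a rate uniform in $G$, $H$ and
$a$.

\begin{prop}\label{fixedlag}
Let $G,H$ be trigonometric polynomials, $a\ge1$, $J\subset I$, and $w_j\in\T^d$. Then
\[
\Big\|\sum_{j\in J}(G^{(j)}H^{(j+a)})^\circ(x+w_j,y)\Big\|_2\le C\sqrt n\,L\,\|G\|_2\|H\|_2\,.
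\]
\end{prop}

\begin{proof}
Assume $\|G\|_2=\|H\|_2=1$. Expand the sum into terms indexed by $(j,k,k')$. Such a term has a
coefficient of modulus $|\hat G(k)\hat H(k')|$, and its frequency in $(x,y)$ is $(B^j\zeta,\eta)$, where
\[
\zeta=k+B^ak'\ne0,\qquad\eta=k+k'.
\]
The matrix $D=B^a-{\rm Id}$ is invertible, and
\begin{equation}\label{triangle}
Dk-B^a\eta=-\zeta,\qquad Dk'+\eta=\zeta\,.
\end{equation}
In particular $(\zeta,\eta)$ determines $(k,k')$. Let $\mu=\sum|\hat G(k)|^2\delta_{Dk}$ and
$\mu'=\sum|\hat H(k')|^2\delta_{Dk'}$, and write $p=\nu(\zeta)$. By (\ref{triangle}) and Lemma
\ref{critical}(b), every pair $(k,k')$ falls under one of the four cases below. We assign it to the
first case that applies, and bound the four resulting sums.

\smallskip
\emph{Case 1: $p$ is $\mu$-critical at $B^a\eta$ or $\mu'$-critical at $-\eta$.} Given a frequency
$(\xi,\eta)$, there are at most $CL$ possible values of $p$. Each of them determines $j=\nu(\xi)-p$,
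and hence $\zeta$ and $(k,k')$. So each frequency occurs in at most $CL$ terms, and the squared norm
is at most $CLn$.

\smallskip
\emph{Case 2: $p$ is $\mu$-critical at $Dk$ and $\mu'$-critical at $Dk'$.} Let $\alpha_p$ be the
$\mu$-measure of the set of points at which $p$ is $\mu$-critical, and define $\alpha'_p$ in the
same way from $\mu'$. For a fixed $p$, all the terms have distinct frequencies. The norm is therefore
at most $\sum_p\sqrt{n\alpha_p\alpha'_p}$. By Lemma \ref{critical}(a), $\sum\alpha_p$ and
$\sum\alpha'_p$ are at most $CL$, which gives the bound $CL\sqrt n$.

\smallskip
\emph{Case 3: $p$ is $\mu$-light at $Dk$.} Expand the squared norm as a sum over pairs of terms
$(j,k,k')$, $(\tilde j,\tilde k,\tilde k')$ with the same frequency. The pairs with $j=\tilde j$
contribute at most $n$. Fix $j\ne\tilde j$, and put $l=j+a$, $\tilde l=\tilde j+a$. The frequencies
are equal when
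\begin{equation}\label{collision}
k+k'=\tilde k+\tilde k',\qquad B^jk+B^lk'=B^{\tilde j}\tilde k+B^{\tilde l}\tilde k'.
\end{equation}
Since $B^j-B^{\tilde j}$ and $B^l-B^{\tilde l}$ are invertible, each of the pairs $(k,\tilde k)$ and
$(k',\tilde k')$ determines the other. By Lemma \ref{critical}(c) with $z'=B^a\eta$, the pair
$(Dk,D\tilde k)$ is light. The Cauchy--Schwarz inequality and Lemma \ref{critical}(d) give
\[
\sum|\hat G(k)\hat G(\tilde k)|\,|\hat H(k')\hat H(\tilde k')|\le\sqrt{2\varepsilon}\,.
\]
So the squared norm is at most $n+n^2\sqrt{2\varepsilon}\le2n$.

\smallskip
\emph{Case 4: $p$ is $\mu'$-light at $Dk'$.} We argue as in Case 3, with $z'=-\eta$ and the light
pair $(Dk',D\tilde k')$.
\end{proof}

We now sum over the lag $a$.

\begin{prop}\label{alllags}
Let $(G_m)$ and $(H_m)$ be finitely supported sequences of trigonometric polynomials, where $G_m$ and
$H_m$ have scale $m$ up to $\rho$. For $q=2,4$ let $\cN_q^q=\sum_m(\|G_m\|_q^q+\|H_m\|_q^q)$. Let
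$h\in\Z$, $w_{m,j}\in\T^d$, and
\[
Y=\sum_m\ \sum_{a\ge1}\ \sum_{j:\,j,\,j+a\in I}\big(G_m^{(j)}H_{m-a+h}^{(j+a)}\big)^\circ(x+w_{m,j},y)\,.
\]
Then $\|Y\|_2^2\le C(1+|h|)^2\,n\,(\cN_4^4+L^3\cN_2^4)$.
\end{prop}

\begin{proof}
\emph{Step 1: reduction to one value of $m$.} Let $a_0=|h|+b+\rho$. By Proposition \ref{fixedlag}
and the Cauchy--Schwarz inequality in $m$, the terms with $a\le a_0$ have a sum of norm at most
$Ca_0\sqrt nL\cN_2^2$. From now on $a>a_0$.

Let $Y_m$ be the sum of the remaining terms with a given $m$, and $Y_{m,j}$ the sum of those with
given $m$ and $j$. If $k$ and $k'$ are frequencies of $G_m$ and $H_{m-a+h}$, then
$|k'|_B\le|k|_B/2$. Hence, as a function of $y$, $Y_m$ has scale $m$ up to a constant, and
\begin{equation}\label{orth}
\Big\|\sum_mY_m\Big\|_2^2\le C\sum_m\|Y_m\|_2^2\,.
\end{equation}

Fix $m$ with $G=G_m\ne0$. Let $\mu=\|G\|_2^{-2}\sum|\hat G(k)|^2\delta_k$ and $p_a=m-a+h$. For each
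$a$, split the Fourier series of $G$ as $G^\li_a+G^\crit_a+G^\re_a$. Here $G^\li_a$ carries the
frequencies at which $p_a$ is light, $G^\crit_a$ carries the other frequencies at which $p_a$ is
critical, and $G^\re_a$ is the rest. Accordingly,
\[
Y_m=Y^\li+Y^\crit+Y^\re,\qquad Y_{m,j}=Y_j^\li+Y_j^\crit+Y_j^\re .
\]

\emph{Step 2: the parts $Y^\crit$ and $Y^\re$.} By Lemma \ref{critical}(a),
$\sum_a\|G^\crit_a\|_2^2\le CL\|G\|_2^2$. So Proposition \ref{fixedlag} gives
\[
\|Y^\crit\|_2\le C\sqrt nL\sum_a\|G_a^\crit\|_2\|H_{p_a}\|_2\le C\sqrt nL^{3/2}\|G\|_2\cN_2\,.
\]
Let $k$ and $k'$ be frequencies of $G^\re_a$ and $H_{p_a}$. By Lemma \ref{critical}(b), $p_a$ is
critical at $k+k'$. So each $y$-frequency of $Y^\re$ occurs for at most $CL$ values of $a$, and
\[
\|Y^\re\|_2^2\le CL\sum_anL^2\|G\|_2^2\|H_{p_a}\|_2^2\le CnL^3\|G\|_2^2\cN_2^2\,.
\]
The same two arguments, with (\ref{single}) in place of Proposition \ref{fixedlag}, give for each $j$
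\[
\|Y_j^\crit\|_2^2+\|Y_j^\re\|_2^2\le CL\|G\|_2^2\cN_2^2\,.
\]

\emph{Step 3: the functions $Y^\li_j$ are almost orthogonal.} Take two terms $(j,a)$ and
$(\tilde j,\tilde a)$ of $Y^\li$ with $j\ne\tilde j$. Put $l=j+a$ and $\tilde l=\tilde j+\tilde a$.
We claim that their scalar product has modulus at most
\begin{equation}\label{cross}
C\sqrt\varepsilon\,\|G\|_2^2(\cN_2^2+\cN_4^2)\,.
\end{equation}

If $l\ne\tilde l$, the scalar product is a sum over solutions of (\ref{collision}). Again each of
$(k,\tilde k)$ and $(k',\tilde k')$ determines the other, and $(k,\tilde k)$ is light by Lemma
\ref{critical}(c) with $z'=k+k'$. The Cauchy--Schwarz inequality gives the bound
$\sqrt{2\varepsilon}\|G\|_2^2\cN_2^2$.

Suppose now that $l=\tilde l$. Every Fourier coefficient of $G^\li_a$ has modulus at most
$\sqrt\varepsilon\|G\|_2$. The $x$-mean removed by the operation $\circ$ consists of the terms with
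$k=-B^ak'$, whose frequencies are distinct. Its norm is thus at most $\sqrt\varepsilon\|G\|_2\cN_2$,
and the same holds for $\tilde a$. So it suffices to bound the scalar product without $\circ$.

In that scalar product, the two factors $H$ combine into one function $\Theta(T^lx+y)$ with
$\|\Theta\|_2\le\cN_4^2$. We get the bound
\[
\sum|\hat G^\li_a(k)|\,|\hat G(\tilde k)|\,|\hat\Theta(\tilde k-k)|,\qquad\text{summed over }
(B^j-B^l)k=(B^{\tilde j}-B^l)\tilde k\,.
\]
As $j,\tilde j,l$ are distinct, each of $\tilde k$ and $\tilde k-k$ determines the solution. The sum
is therefore at most $\sqrt\varepsilon\|G\|_2^2\cN_4^2$. This proves (\ref{cross}).

There are at most $n^4$ such pairs of terms, and $n^4\sqrt\varepsilon\le n$. Writing
$Y^\li_j=Y_{m,j}-Y_j^\crit-Y_j^\re$ and using Step 2, we obtain
\begin{equation}\label{Ym}
\|Y_m\|_2^2\le C\sum_j\|Y_{m,j}\|_2^2+Cn\|G_m\|_2^2(\cN_4^2+L^3\cN_2^2)\,.
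\end{equation}

\emph{Step 4: the functions $Y_{m,j}$.} Let $M$ be a large integer. Put $d_p=H_p^{(M+h-p)}$ for the
finitely many $p$ with $H_p\ne0$, and $D^*=\sup_p|\sum_{i\le p}d_i|$. We have
$\|Y_{m,j}\|_2\le\|G_m^{(j)}\sum_aH_{m-a+h}^{(j+a)}\|_2$, where $a$ runs over an interval. Keeping
this interval, we may replace $j$ by $M-m$, because $T$ preserves $\lambda$. Therefore
$\|Y_{m,j}\|_2\le2\|G_m^{(M-m)}D^*\|_2$.

As a function of $y$, $d_p$ has scale $p$ up to $\rho$. Applying Lemma \ref{LP}(a) for each $x$, we
get
\[
\sum_m\|Y_{m,j}\|_2^2\le4\Big\|\sum_m|G_m^{(M-m)}|^2\Big\|_2\|D^*\|_4^2
\le C\Big\|\sum_m|G_m^{(M-m)}|^2\Big\|_2\Big\|\sum_p|d_p|^2\Big\|_2 .
\]
By (\ref{pairwise}), each of the last two sums has pairwise independent terms. So the right side is
at most $C(\cN_2^4+\cN_4^4)$. Sum (\ref{Ym}) over $m$ and use (\ref{orth}) to conclude.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
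The map $F\mapsto\langle F\rangle^{1/2}$ is a seminorm. By (\ref{BDG}) and density, we may thus assume
that $g$ is a centered trigonometric polynomial. By Proposition \ref{mart},
\[
\langle S_I(g)\rangle-v_n(g,y)=\langle S_I(g)\rangle^\circ=\sum_{j\in I}\langle g^{(j)}\rangle^\circ+2V,
\]
where
\[
V=\sum_{j<l\text{ in }I}\ \int_\R
\big((\nabla_{\tau-j}g)^{(j)}\cdot(\nabla_{\tau-l}g)^{(l)}\big)^\circ(x-Z_\tau,y)\,d\tau\,.
\]
Given $\beta$, the variable $\langle g^{(j)}\rangle^\circ$ is a centered function of $T^jx+y$. By
(\ref{pairwise}) and (\ref{BDG}), the first sum has second moment at most $Cn\|g\|_4^4$.

We bound $V$ for a fixed path $\beta$. Write $\tau=t+s$ with $t\in\Z$ and $s\in[0,1)$. By Minkowski's
inequality we may fix $s$ and one coordinate $\nabla^i_\tau$ of $\nabla_\tau$. For $r\in\Z$ let
\[
G_{r,m}=\kappa^{|r|/2}\Delta_m\nabla^i_{m+r+s}\,g,\qquad\text{so that}\qquad
\nabla^i_{t+s}\,g=\sum_r\kappa^{-|r|/2}G_{r,t-r}\,.
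\]
By (\ref{psi}), the linear map $g\mapsto(G_{r,m})_m$ from $\LL^q(\T^d)$ to $\LL^q(\Z\times\T^d)$ has
norm at most $C\kappa^{-|r|/2}$ for $q=2$, and at most $C\kappa^{|r|/2}$ for $q=\infty$. By the
Riesz--Thorin theorem,
\[
\sum_m\|G_{r,m}\|_q^q\le C\|g\|_q^q\qquad(q=2,4)\,.
\]
Insert the expansion in both factors of $V$, with indices $r$ and $r'$. Put $m=t-j-r$ and $a=l-j$.
The sum over $t,j,l$ becomes $\sum_{r,r'}\kappa^{-(|r|+|r'|)/2}Y^{r,r'}$. Here $Y^{r,r'}$ is the
function $Y$ of Proposition \ref{alllags} for
\[
G_m=G_{r,m},\qquad H_m=G_{r',m},\qquad h=r-r',\qquad w_{m,j}=-Z_{m+j+r+s}\,.
\]
Since $\sum_{r,r'}\kappa^{-(|r|+|r'|)/2}(1+|r-r'|)<\infty$, the theorem follows.
\end{proof}

\section{Proof of Theorems \ref{Kiefer}, \ref{classes} and \ref{L2}}\label{proofs}

When $n=2^r$ and $0\le i\le r$, a \emph{block of depth $i$} is one of the $2^i$ consecutive intervals
of length $2^{r-i}$ which partition $\{1,\dots,n\}$. We shall use twice the following fact: if
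$\sum_r\PP(\mathcal B_r)<\infty$, then $\sum_r\PP_y(\mathcal B_r)<\infty$ for almost every $y$.

We start with a maximal inequality under a second moment only. The idea of letting the truncation
level depend on the length of the block comes from Rio \cite{Rio}.

\begin{prop}\label{maximal}
Let $g\in\LL^2$ be real. There are nonnegative functions $\theta(g,\cdot)$ and $\epsilon_r$ on $\T^d$,
with $\|\theta(g,\cdot)\|_4\le C\|g\|_2$ and $\sum_r\epsilon_r<\infty$ almost everywhere, such that for
all $r\ge1$ and $u\ge1$,
\[
\PP_y\Big(\max_{k<2^r}|S_k(g)|>u\,\theta(g,y)\,2^{r/2}\Big)\le Ce^{-u^2/2}+\epsilon_r(y)\,.
\]
\end{prop}

\begin{proof}
Assume $\|g\|_2=1$, and let $\theta_0(y)=1+\sup_{m\ge0}\sigma_*(g{\bf 1}_{|g|\le2^{m/4}},y)$. The
successive differences of these truncations have disjoint supports. So Proposition \ref{var} and
(\ref{Moricz}) give $\|\theta_0\|_4\le C$.

Let $n=2^r$. Put $M_i=2^{-i/4}\sqrt n$ and $g_i=g{\bf 1}_{|g|\le M_i}$ for $0\le i\le r$, and
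$h_i=|g_{i-1}-g_i|$ for $i\ge1$. For $k<n$, let $k_i$ be the largest multiple of $2^{r-i}$ not
exceeding $k$. Then $k_0=0$, $k_r=k$, and
\[
S_{(k_{i-1},k]}(g_{i-1})-S_{(k_i,k]}(g_i)=S_{(k_{i-1},k_i]}(g_{i-1})+S_{(k_i,k]}(g_{i-1}-g_i)\,.
\]
The last term has modulus at most $|S_I(h_i)|+2^{r-i+1}\lambda(h_i)$, where $I=(k_i,k_i+2^{r-i}]$.
Moreover $\lambda(h_i)\le1/M_i$. Summing over $i$, we get
\begin{equation}\label{chain1}
\max_{k<n}|S_k(g_0)|\le C\sqrt n+\sum_{i=1}^r\Big(\max_I|S_I(g_{i-1})|+\max_I|S_I(h_i)|\Big),
\end{equation}
where the maxima are over the blocks of depth $i$.

Let $\mathcal B_r$ be the event that $|g^{(j)}|>\sqrt n$ for some $1\le j\le n$, or that
$\langle S_I(\phi)\rangle>v_{|I|}(\phi,y)+2^{-i/8}n$ for some $1\le i\le r$, some block $I$ of depth
$i$ and some $\phi\in\{g_{i-1},h_i\}$. By Theorem \ref{key} and Chebyshev's inequality,
\[
\PP(\mathcal B_r)\le2^r\lambda(g^2>2^r)
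+C\sum_{i=1}^r2^{i/4-r}\big(\lambda(g^4{\bf 1}_{|g|\le M_{i-1}})+r^3\big)\,.
\]
The condition $|g|\le M_{i-1}$ means that $2^r\ge2^{(i-1)/2}g^2$. Summing first over $r$, we see that
the fourth moment terms have a total of at most $C\sum_i2^{-i/4}\lambda(g^2)$. The other terms are
summable too. Hence $\epsilon_r(y)=\PP_y(\mathcal B_r)$ is summable almost everywhere.

Outside $\mathcal B_r$ we have $|S_k(g)-S_k(g_0)|\le n\lambda(|g|{\bf 1}_{|g|>\sqrt n})\le\sqrt n$, and
$\langle S_I(\phi)\rangle\le5\theta_0^22^{-i/8}n$ for all $i,I,\phi$ as above. By (\ref{BDG}), the
bounds $|S_I(\phi)|\le ui\,\theta_02^{-i/16}\sqrt{5n}$ all hold outside $\mathcal B_r$, except on an
event of $\PP_y$-probability at most $\sum_i2^{i+2}e^{-u^2i^2/2}\le Ce^{-u^2/2}$. By (\ref{chain1}),
we may take $\theta=C\theta_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{L2}]
Assertion (a) is part of Proposition \ref{var}.

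Let first $g$ be a real centered trigonometric polynomial. By (\ref{psi}),
$\|\nabla_\tau g^{(j)}\|_\infty\le C_g\kappa^{-|\tau-j|}$. Consider the continuous martingale
\[
N_t(g)=\int_0^t\sum_{j\ge1}\nabla_\tau g^{(j)}(x-Z_\tau,y)\cdot d\beta_\tau\qquad(t\ge0)\,.
\]
The integrands representing $S_n(g)$ and $N_n(g)$ are bounded, and they differ by at most
$C_g(\kappa^{-|\tau|}+\kappa^{-|\tau-n|})$. So $\langle S_n(g)\rangle-\langle N(g)\rangle_n$ is
bounded, and $S_n(g)-N_n(g)$ has bounded quadratic variation. By the exponential inequality,
$S_n(g)-N_n(g)=O(\sqrt{\log n})$ almost surely.

Theorem \ref{key} and the Borel--Cantelli lemma show that $\langle N(g)\rangle_t/t\to\sigma^2(g,y)$
almost surely along the squares. By monotonicity this holds as $t\to\infty$. By polarization,
$\langle N(g),N(g')\rangle_t/t\to\Lambda_y(g,g')$. The functional central limit theorem for continuous
martingales now gives (b) for trigonometric polynomials.

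For $f\in\LL^2$, which we may assume centered, choose centered trigonometric polynomials $g_i$ with
$\|f-g_i\|_2\le2^{-i}$. By Propositions \ref{var} and \ref{maximal}, for almost every $y$ both
$\sigma_*(f-g_i,y)$ and $\theta(f-g_i,y)$ tend to $0$. For such $y$ and every $\delta>0$,
\[
\lim_{i\to\infty}\limsup_{n\to\infty}\PP_y\Big(\max_{k\le n}|S_k(f-g_i)|>\delta\sqrt n\Big)=0\,.
\]
Apply this to each of $f_1,\dots,f_\ell$. The covariance matrices of the approximations converge, and
(b) follows.

We turn to (c). Fix $y$ as above, and write $\sigma=\sigma(f,y)$. Use Proposition \ref{maximal} with
$u=2\sqrt{\log r}$ and the Borel--Cantelli lemma. We obtain numbers $\delta_i\to0$ such that, for
each $i$, almost surely for all large $n$,
\[
|S_n(f)-N_n(g_i)|\le\delta_i\sqrt{n\log\log n},\qquad
|\langle N(g_i)\rangle_n-n\sigma^2|\le\delta_in\,.
\]
Choose integers $t_i$ with $t_{i+1}\ge2t_i$ such that, with probability at least $1-2^{-i}$, these
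bounds hold for all $n\ge t_i$. Let $N$ be the continuous martingale which vanishes on $[0,t_1]$ and
has the increments of $N(g_i)$ on $[t_i,t_{i+1}]$. Adding the errors over these geometrically growing
intervals, we get almost surely
\[
S_n(f)-N_n=o(\sqrt{n\log\log n}),\qquad\langle N\rangle_n=n\sigma^2+o(n)\,.
\]
By the Dambis--Dubins--Schwarz theorem \cite[Chapter V]{RY}, $N_t=W(\langle N\rangle_t)$ for a
Brownian motion $W$. Finally, a time change of size $o(n)$ modifies $W(n\sigma^2)$ by
$o(\sqrt{n\log\log n})$ almost surely \cite{Str}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classes}]
Constants may now depend on $\cF$. For $i\ge0$ and $f\in\cF$, choose a bracket
$-1\le f_i^-\le f\le f_i^+\le1$ with $\lambda(f_i^+-f_i^-)\le2^{-i}$, using at most $C2^{\gamma i}$
different brackets. For $i\ge1$, let $\mathcal G_i$ be the set of all the functions $f_i^--f_{i-1}^-$
and $f_i^+-f_i^-$. It has at most $C2^{2\gamma i}$ elements. Each of them satisfies $\|g\|_\infty\le2$
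and $\|g\|_2^2\le6\cdot2^{-i}$.

By Proposition \ref{var} with $p>8\gamma$, the series
$\sum_i2^{ip/4}\sum_{g\in\mathcal G_i}\sigma_*(g,y)^p$ is integrable. So for almost every $y$ there is
a finite $K(y)\ge1$ such that
\begin{equation}\label{links}
\sigma_*(g,y)\le K(y)2^{-i/4}\qquad(i\ge1,\ g\in\mathcal G_i)\,.
\end{equation}
Since $f_i^-\to f$ in $\LL^2$ and $v_n(\cdot,y)$ is continuous on $\LL^2$, it follows that
\begin{equation}\label{approx}
\sup_{f\in\cF}\sigma_*(f-f_q^-,y)\le CK(y)2^{-q/4}.
\end{equation}
For almost every $y$, Theorem \ref{L2} applies to all the finite classes $\{f_q^-:f\in\cF\}$. By
(\ref{approx}), $\Lambda_y$ then exists on $\cF\times\cF$, and the finite dimensional distributions in
(a) converge.

Let $n=2^r$. For $1\le i\le r$ and $0\le m\le r$, let $U_{i,m}$ be the maximum of $|S_I(g)|$ over
$g\in\mathcal G_i$ and the blocks $I$ of depth $m$. For $k\le n$ we have
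$|S_k(f-f_r^-)|\le|S_k(f_r^+-f_r^-)|+1$. Also, $\{1,\dots,k\}$ is a disjoint union of blocks of
different depths. Hence, for $q<r$,
\begin{equation}\label{chain2}
\Omega_{r,q}:=\max_{k\le n}\sup_{f\in\cF}|S_k(f-f_q^-)|\le1+2\sum_{i=q+1}^r\sum_{m=0}^rU_{i,m}\,.
\end{equation}
Put $c=1/(2\gamma+4)$. We treat two ranges of $(i,m)$ separately.

\smallskip
\emph{The range $i+m>cr$.} At most $Cn^{2\gamma+1}$ sums $S_I(g)$ are involved. By Lemma
\ref{LP}(b), each has $\LL^p$ norm at most $C_pn^{(1-c)/2}$. Let $\mathcal B'_r$ be the event that one
of them exceeds $n^{1/2-c/4}$ in modulus. Taking $p$ large, we get $\PP(\mathcal B_r')\le C/n$.

\smallskip
\emph{The range $i+m\le cr$.} At most $Cr^2n^{c(2\gamma+1)}$ sums are involved. Let $\mathcal B''_r$
be the event that $\langle S_I(g)\rangle>v_{|I|}(g,y)+n^{1-c}$ for one of them. By Theorem \ref{key},
\[
\PP(\mathcal B_r'')\le Cr^5n^{c(2\gamma+3)-1}=Cr^5n^{-c}.
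\]
Outside $\mathcal B''_r$, (\ref{links}) gives $\langle S_I(g)\rangle\le2K(y)^22^{-(i+m)/2}n$. Let
$u\ge1$. By (\ref{BDG}), the bounds
\[
U_{i,m}\le u\,(i+m)K(y)2^{-(i+m)/4}\sqrt{2n}
\]
hold outside $\mathcal B_r''$ in the whole range, except on an event of $\PP_y$-probability at most
$C\sum_{i\ge1,m\ge0}2^{2\gamma i+m}e^{-u^2(i+m)^2/2}\le Ce^{-u^2/2}$.

\smallskip
The sequence $\epsilon_r(y)=\PP_y(\mathcal B_r'\cup\mathcal B_r'')$ is summable for almost every $y$.
From (\ref{chain2}) we obtain, in outer probability,
\begin{equation}\label{equi}
\PP_y\big(\Omega_{r,q}>C\sqrt n\,(uK(y)2^{-q/8}+r^2n^{-c/4})\big)\le Ce^{-u^2/2}+\epsilon_r(y)\,.
\end{equation}
For each $q$, the process $n^{-1/2}S_{\lfloor nt\rfloor}(f_q^-)$ is asymptotically tight in
$\ell^\infty([0,1]\times\cF)$ by Theorem \ref{L2}(b). By (\ref{equi}), its uniform distance to
$n^{-1/2}S_{\lfloor nt\rfloor}(f)$ tends to $0$ in probability, when first $n$ and then $q$ tend to
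infinity. This holds along all integers $n$, because $\Omega_{r,q}$ contains a maximum over $k$. Thus
the process in (a) is asymptotically tight, and (a) follows \cite[Theorems 1.5.4 and 1.5.6]{VW}.

For (b), take $u=2\sqrt{\log r}$ in (\ref{equi}). By the Borel--Cantelli lemma, almost surely,
\[
\limsup_{n\to\infty}\frac{\sup_{f}|S_n(f-f_q^-)|}{\sqrt{2n\log\log n}}\le CK(y)2^{-q/8}.
\]
By Theorem \ref{L2}(c), the same upper limit with $f_q^-$ in place of $f-f_q^-$ equals
$\max_f\sigma(f_q^-,y)$. Let $q\to\infty$ and use (\ref{approx}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Kiefer}]
Let $0<\delta<1$. For each coordinate $f_i$ of $f$ there are $-\infty=s_0<\dots<s_N=+\infty$, with
$N\le C/\delta$, such that $\lambda(s_{j-1}<f_i<s_j)\le\delta$ for all $j$. If $s_{j-1}\le s<s_j$, then
${\bf 1}_{f_i\le s_{j-1}}\le{\bf 1}_{f_i\le s}\le{\bf 1}_{f_i<s_j}$. Taking products over $i$, we see
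that Theorem \ref{classes} applies to $\cF=\{{\bf 1}_{f\le s}:s\in\R^\ell\}$ with $\gamma=\ell$.
\end{proof}

\section{Additional results for partial sums}\label{add}

Theorem \ref{key} has three more consequences for the sums (\ref{sums}) of a real function $f$.

\begin{enumerate}
\item {\bf A uniform rate in the central limit theorem.} Let $f\in\LL^4$, let $\xi$ be a standard
normal variable, and define
\[
\zeta_n(f,y)=\sup_{h\in C^2,\ |h''|\le1}
\Big|\int h\big(S_n(f)/\sqrt n\big)\,dx-\E\,h\big(\sqrt{v_n(f,y)/n}\ \xi\big)\Big|\,,
\]
where the expectation is over $\xi$. Then, with $C$ depending only on $A$,
\[
\|\zeta_n(f,\cdot)\|_2\le\frac{C}{\sqrt n}\big(\|f\|_4^2+\log^{3/2}(2n)\|f\|_2^2\big)\,.
\]
Indeed, for fixed $y$, the Dambis--Dubins--Schwarz theorem writes $S_n(f)/\sqrt n$ as the value of a
Brownian motion at the stopping time $\langle S_n(f)\rangle/n$. It\^o's formula then gives
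$\zeta_n(f,y)\le\frac1{2n}\E_y|\langle S_n(f)\rangle-v_n(f,y)|$, and Theorem \ref{key} applies.

The power of $n$ is optimal. If $Tx=3x$ and $f={\bf 1}_{[0,1/3)}$, then for every $y$ the $f^{(j)}$ are
independent Bernoulli variables with parameter $1/3$, and $h=\sin$ gives an error of order $n^{-1/2}$.
We do not know whether the logarithm can be removed.

\item {\bf A Rosenthal inequality.} By (\ref{BDG}), Proposition \ref{var} and Theorem \ref{key},
\begin{equation}\label{Ros}
\iint S_n(f)^4\,dx\,dy\le C\big(n^2\|f\|_2^4+n\|f\|_4^4\big)\,.
\end{equation}

\item {\bf Necessity of the second moment.} Let $f\in\LL^1$. Suppose that, for almost every $y$, the
process $n^{-1/2}S_{\lfloor nt\rfloor}(f)$ converges to a Wiener process for the uniform metric. Then
$f\in\LL^2$.

To see this, assume the contrary. The variance $s_n^2$ of $f_n=f{\bf 1}_{|f|\le\sqrt n}$ then tends
to infinity. Under $dx\,dy$, the variable $V_n=S_n(f_n)/(s_n\sqrt n)$ has mean $0$ and variance $1$ by
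(\ref{pairwise}). Since $\|f_n-\lambda(f_n)\|_4^4\le4ns_n^2$, it is bounded in $\LL^4$ by (\ref{Ros}).

On the other hand, the hypothesis implies that $\max_{j\le n}|f^{(j)}|/\sqrt n$ and
$S_n(f)/(s_n\sqrt n)$ tend to $0$ in probability. Hence $V_n-c_n\to0$ in probability for some
constants $c_n$, which are necessarily bounded. The $\LL^4$ bound then forces the variance of $V_n$ to
tend to $0$, a contradiction.
\end{enumerate}

\end{document}
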